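\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\proj}[1]{{\mathbf P}^{#1}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Regularity and multisecants]{Regularity and multisecants in projective and biprojective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the regularity of a smooth subvariety of large degree $d$ in a projective or biprojective space is controlled, up to $\varepsilon d$, by its intersections with subvarieties of bounded degree. Regularity of order $d$ is always caused by a curve of bounded degree. In projective space, regularity close to $d$ is always caused by a line. This is an asymptotic form, in all dimensions, of the multisecant theorem of Gruson, Lazarsfeld and Peskine.
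\end{abstract}

\maketitle

\section{Introduction}

Following Mumford \cite{M}, a subvariety $X\subset\proj{r}$ with ideal sheaf $\II$ is called $p$-regular when
\[
H^i(\proj{r},\II(p-i))=0\quad\text{for all } i\ge1,
\]
and the least such $p$ is denoted $\reg X$. Hoffman and Wang \cite{HW} carried this notion over to $\proj{m}\times\proj{n}$. There $\II$ is $(p,p')$-regular when
\[
H^i(\II(p-a,p'-a'))=0\quad\text{for all } i,a,a'\ge 1\text{ with } a+a'=i+1.
\]
In both settings one would like to know what geometry makes the regularity large. The model answer concerns curves.

\begin{thm}[\cite{GLP}]\label{T:GLP}
A nondegenerate integral curve $X\subset\proj{r}$ of degree $d$ has $\reg X\le d-r+2$. If equality holds, $r\ge3$ and $d\ge r+2$, then $X$ has a $(d-r+2)$-secant line.
\end{thm}

Eisenbud and Goto \cite{EG} conjectured the bound $d-e+1$ for nondegenerate varieties of codimension $e$. It is false for singular varieties \cite{MP} and true for smooth surfaces \cite{L1}. For smooth varieties of arbitrary dimension $k$, Mumford \cite{BM}, Bertram, Ein and Lazarsfeld \cite{BEL}, and Kwak and Park \cite{KP} gave bounds that are multiples of $d$, the last being $k(d-2)+1$. Varieties assumed to have an extremal secant line were studied by Bertin \cite{Be}. In products of projective spaces there are bounds for curves \cite{Lo,Co}, and bounds in terms of defining equations \cite{LoS}.

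Our subject is the second half of Theorem \ref{T:GLP}: to \emph{produce} multisecants from large regularity, in any dimension. To a curve $\Gamma$ in the ambient space we attach an index $\iota(\Gamma)$. If $\Gamma\not\subset X$, it counts the intersections of $\Gamma$ with $X$. If $\Gamma\subset X$, it is the degree on $\Gamma$ of the normal bundle of $X$. For smooth $X$ of large degree $d$ in a fixed ambient space we prove the following.
\begin{itemize}
\item[1.] If the class $(p,p')$ dominates $X$ on all subvarieties of bounded degree, in the sense of Definition \ref{D:dom}, then $\II$ is $(p+\varepsilon d,p'+\varepsilon d)$-regular. On subvarieties not contained in $X$, domination is also necessary for regularity (Theorem \ref{T:bounded}).
\item[2.] The regularity has order $d$ if and only if some curve of bounded degree has index of order $d$ (Theorem \ref{T:curve}).
\item[3.] For every $\eta>0$ there is $\varepsilon>0$ such that, in $\proj{r}$,
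\[
\reg X\ge(1-\varepsilon)d\quad\Longrightarrow\quad \iota(L)\ge(1-\eta)d\ \text{ for some line } L
\]
(Theorem \ref{T:line}).
\end{itemize}
These statements are asymptotic, and their constants are not effective. They do not settle the Eisenbud--Goto conjecture. They show that a smooth variety of large degree can come near that bound only if it has such a line.

The proof has two parts. Sections \ref{S:index} and \ref{S:van} bound the regularity by the indices of \emph{all} curves, with an error $O(d^{1-1/r})$. For high powers of an ideal, results of this kind are due to Cutkosky, Ein and Lazarsfeld \cite{CEL} and, with several gradings, to Bruce, Cranton Heller, Sayrafi and Seceleanu \cite{BCSS}. We need the ideal itself. Section \ref{S:chain} then computes the index of an arbitrary curve, up to a small error, from a divisor on a variety of bounded degree. Here we use chains of varieties in the manner of Chardin and Philippon \cite{CP} and Walsh \cite{W1}. The principle that large intersections concentrate on varieties of low degree appears, for incidence problems, in \cite{W2}. The three theorems are deduced in the last section.

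We work over $\mathbb{C}$. Standard facts on positivity and multiplier ideals are taken from \cite{L2}, and those on intersection theory from \cite{F}.

\section{Secant indices}\label{S:index}

Let $P=\proj{m}\times\proj{n}$ and $r=m+n$. We allow $n=0$. Write $H_1,H_2$ for the hyperplane classes, identify $(p,p')$ with $pH_1+p'H_2$, and measure degrees by $H=H_1+H_2$. Varieties and curves are irreducible and projective.

Throughout, $X\subset P$ is smooth of dimension $k\ge1$, codimension $e\ge2$ and degree $d$. Its ideal sheaf is $\II$ and its normal bundle is $N$. As a quotient of $T_P|_X$, the bundle $N$ is globally generated. We often omit pullbacks from the notation. In Sections \ref{S:index} and \ref{S:van} all constants depend only on $P$.

\begin{Def}\label{D:dom}
Let $Y\subset P$ be a subvariety of positive dimension, and let $W\to Y$ be a resolution on which $\II\cdot\OO_W$ is invertible or zero. If $Y\not\subset X$, define the divisor $E_W$ by $\II\cdot\OO_W=\OO_W(-E_W)$. If $Y\subset X$, put $E_W=c_1(N)|_W$.

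A rational class $\lambda=(p,p')$ \emph{dominates $X$ on $Y$} if $\lambda-E_W$ is pseudoeffective. This does not depend on $W$. When $Y=\Gamma$ is a curve, its \emph{index} is $\iota(\Gamma)=\deg E_W\ge0$. We call $\lambda$ \emph{admissible} if $\lambda\cdot\Gamma\ge\iota(\Gamma)$ for every curve $\Gamma\subset P$.
\end{Def}

For a line $L\subset\proj{r}$, the index is the length of $X\cap L$ if $L\not\subset X$, and is $K_X\cdot L+r+1$ if $L\subset X$.

Suppose that $W\to P$ is any morphism from a variety for which $\II\cdot\OO_W=\OO_W(-E)$ is invertible. On the scheme $E$ we then have the \emph{excess bundle}
\[
Q=N|_E/\OO_E(E),\qquad c_1(Q)=c_1(N)-E .
\]
It has rank $e-1$ and is generated by the sections of $N$.

\begin{rem}\label{R:nef}
Let $\lambda$ be admissible. Then $\lambda$ is nef on $P$, the class $\lambda-c_1(N)$ is nef on $X$, and $\lambda-E$ is nef on every $W$ as above. Only curves in $E$ need comment, and on these $E$ has degree at most that of $c_1(N)$, since $c_1(Q)$ is nef.
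\end{rem}

The next lemma is a form of B\'ezout's theorem. What matters is that the bound is linear in $d$ for every $j$.

\begin{lem}\label{L:bezout}
Let $Z\subset P$ be a subvariety of dimension $z$.
\begin{itemize}
\item[1.] If $Z\subset X$, then $c_j(N)\cdot H^{z-j}\cdot Z=O(d)\deg Z$.
\item[2.] If $Z\not\subset X$ and $W\to Z$ is a resolution with $\II\cdot\OO_W=\OO_W(-E)$, then $c_j(Q)\cdot H^{z-1-j}\cdot E=O(d)\deg Z$.
\end{itemize}
\end{lem}

\begin{proof}
In the first case put $W=F=Z$, and in the second put $F=E$. Then $F$ is the inverse image in $X\times W$ of the diagonal of $P\times P$, so it is cut out by sections of $M=H\boxtimes H$. Let $G$ be the exceptional divisor of its blow-up. The classes $M$, $M-G$, $H_1$, $H_2$ are nef, and subtracting any of them from $M$ leaves a pseudoeffective class. So all their top intersection numbers lie between $0$ and $M^{k+z}=\binom{k+z}{k}d\deg Z$. Hence the Segre class $s(F,X\times W)$ has degree $O(d)\deg Z$ against each monomial in $H_1,H_2$.

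The embeddings $F\subset X\times F\subset X\times W$ are regular, and the first has normal bundle $T_X$. Therefore
\[
c(N)\cap s(F,W)=c(T_P)\cap s(F,X\times W).
\]
The left side is $c(N)\cap[Z]$ in the first case and $c(Q)\cap[E]$ in the second.
\end{proof}

\begin{rem}\label{R:bezout}
We record two consequences.
\begin{itemize}
\item[1.] There is an integer $C_0\ge1$, depending only on $P$, such that $C_0dH$ is admissible.
\item[2.] Capping an effective cycle on $X$ with any $c_j(N)$ gives the class of an effective cycle, and multiplies the degree by at most $O(d)$.
\end{itemize}
\end{rem}

\section{Regularity for admissible classes}\label{S:van}

In this section $d$ is sufficiently large. We will prove a vanishing theorem for all derived pullbacks of $\II$, by induction on the dimension of the image in $P$. The idea is that, up to a divisor of degree $o(d)$, such a pullback is built out of line bundles to which the Kawamata--Viehweg theorem applies.

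\begin{Def}
Let $\mu:W\to P$ be a morphism from a smooth variety. A line bundle $M$ on $W$ is \emph{$\lambda$-positive} if
\[
M\equiv K_W+\mu^*\lambda+B+A,
\]
where $A$ is an ample $\Q$-divisor and $B$ is a simple normal crossing $\Q$-divisor with coefficients in $[0,1)$.
\end{Def}

\begin{rem}\label{R:pos}
We will use the following two facts.
\begin{itemize}
\item[1.] If $\rho:W'\to W$ is a log resolution of $B$, obtained by blowing up, then $M'=\rho^*M+K_{W'/W}-\lfloor\rho^*B\rfloor$ is $\lambda$-positive and $R\rho_*M'=M$. For positivity, move a small exceptional divisor from $\rho^*A$ into the boundary. The equality is local vanishing.
\item[2.] Call a sheaf on $W$ \emph{basic} if it is a direct sum of copies of $\OO_W$ or $\det N^*$, when $\mu(W)\subset X$, or of $\OO_W(-E)$ or $\OO_E$, when $\II\cdot\OO_W=\OO_W(-E)$. If $\Psi$ is basic, $\lambda$ is admissible and $M$ is $\lambda$-positive, then $H^i(\Psi\otimes M)=0$ for $i>0$. This follows from Kawamata--Viehweg vanishing and Remark \ref{R:nef}.
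\end{itemize}
\end{rem}

\begin{lem}\label{L:count}
On a smooth variety of dimension $z\ge1$, let $\alpha$ be a big semiample divisor, and let $T$ be an effective divisor with $\beta=\alpha-T$ nef. If $0<t<1$ is rational and $\alpha^z-\beta^z<t^z\alpha^z$, then $t\alpha-T$ is $\Q$-linearly equivalent to an effective $\Q$-divisor.
\end{lem}

\begin{proof}
For $l$ large and divisible, choose a section of $l(1-t)\alpha$ that vanishes on no component of $T$. Multiplication by it gives a map
\[
H^0(lt\alpha)\longrightarrow H^0(l\alpha)/H^0(l\beta).
\]
By asymptotic Riemann--Roch the kernel is nonzero, and its elements vanish on $lT$.
\end{proof}

\begin{lem}\label{L:small}
There is a rational number $a=O(d^{1-1/r})$ with the following property. Every subvariety $Z\subset P$ of dimension $z\ge1$ has a resolution $\hat Z$ carrying an effective divisor $T$ and a $\Q$-divisor $G\sim_\Q aH$ such that:
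\begin{itemize}
\item[1.] $G\ge 8eT$.
\item[2.] Let $W$ be smooth and map onto $\hat Z$, and let $\mu:W\to P$ be the composite. Then $L\mu^*\II$ is an iterated extension of at most $2e$ objects $\Phi[q]$, with $\Phi$ a sheaf and $q\ge0$. For each of them the natural map $\Phi(-2T)\to\Phi(2T)$ factors through a basic sheaf.
\end{itemize}
\end{lem}

\begin{proof}
Choose $e-1$ general sections of $N$, and write $c_i=c_i(N)$. In each of two cases we construct $T$ satisfying (2), and a semiample divisor $\alpha$. They will be such that $\beta=\alpha-T$ and $\alpha-dH$ are nef, $3C_0dH-\alpha$ is effective, and
\begin{equation}\label{E:vol}
\alpha^z-\beta^z=O(d^{z-1})\deg Z .
\end{equation}
Since $\alpha^z\ge d^z\deg Z$, Lemma \ref{L:count} then applies with $t=O(d^{-1/r})$ and gives $G$.

\emph{Case $Z\subset X$.} Let $\xi$ be the tautological class on the bundle of rank one quotients of $N|_Z$. Our sections define $e-1$ general members of $|\xi|$, which meet in a generically reduced scheme of pure dimension $z$. The locus in $Z$ where the sections have rank $e-1-j$ has codimension at least $j(j+1)$, and the fibers over it have dimension $j$. So the intersection is irreducible and birational to $Z$. Let $\hat Z$ be a resolution of it. On $\hat Z$ we have
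\[
0\to\OO(-\xi)\to N^*\to U\to0,\qquad U\subset\OO^{e-1},
\]
with $U$ locally free of rank $e-1$. Let $T$ be the determinant divisor of the inclusion, so that $\OO(-\xi)=\det N^*(T)$.

The homology sheaves of $L\mu^*\II$ are the $\bigwedge^qN^*$, $1\le q\le e$. Each is an extension of $\bigwedge^qU$ by $\det N^*(T)\otimes\bigwedge^{q-1}U$. The inclusions $\bigwedge^qU\subset\bigwedge^q\OO^{e-1}\subset(\bigwedge^qU)(T)$ prove (2).

Put $\alpha=C_0dH$. Then $\beta=(\alpha-c_1)+\xi$ is nef, and
\[
\alpha^z-\beta^z=\sum_j\binom zj(\alpha-c_1)^{z-j}(c_1^j-\xi^j).
\]
The class $\xi^j$ pushes forward to the degree $j$ part of $c(N^*)^{-1}\cap[Z]$. This differs from $c_1^j$ by monomials containing some $c_i$ with $i\ge2$. So every monomial in the sum has at most $z-1$ factors taken from $\alpha,c_1,c_2,\dots$. Remark \ref{R:bezout} gives \eqref{E:vol}.

\emph{Case $Z\not\subset X$.} Take a resolution of $Z$ on which $\II$ becomes $\OO(-E)$. Our sections give a map $\psi:Q^*\to\OO_E^{e-1}$, invertible at the generic points of $E$. The zero scheme $\Theta\subset E$ of $\det\psi$ is empty or a local complete intersection of codimension two in the resolution. Its normal bundle is an extension of $\OO(E)$ by $\det Q$. Blow up $\Theta$, with exceptional divisor $T$, and let $\hat Z$ be a resolution of the result.

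Locally on $W$, suitable equations of $X$ become $(f,0,\dots,0)$ after a change of basis. Thus $\mathcal{T}or_q(\OO_X,\OO_W)=\bigwedge^qQ^*$, and $L\mu^*\II$ is an iterated extension of $\OO(-E)$ and the $\bigwedge^qQ^*[q-1]$, $1\le q\le e-1$. The kernel and the cokernel of $\bigwedge^q\psi$ on $W$ are killed by $\OO(-E)$ and by $\det\psi$, hence by $\OO(-T)$. So $\bigwedge^qQ^*\to(\bigwedge^qQ^*)(2T)$ factors through $\bigwedge^q\OO_E^{e-1}$. This proves (2).

Put $\alpha=3C_0dH-E$. It is the pullback of an ample class on the blow-up of $P$ along $X$. By Remark \ref{R:nef}, $\alpha-E$ is nef, and $\alpha-c_1(Q)$ is nef on $E$. We check that $\beta$ is nef on the blow-up of $\Theta$. For a curve not in $E$, use $T\le E$. On a curve in $E$ but not in $T$, the classes $T$ and $c_1(Q)$ agree. On $T$, the class $\beta$ is the tautological class of the conormal bundle of $\Theta$ twisted by $\alpha$, and this bundle is an extension of nef line bundles.

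The Segre class of $\Theta$ is $(1+E)^{-1}(1+c_1(Q))^{-1}c_1(Q)\cap[E]$. So $\alpha^z-\beta^z$ is a combination, with bounded coefficients, of the numbers
\[
(dH)^u\,c_1^v\,(-E)^{j-1}c_1(Q)\cap[E],\qquad j\ge1,\quad u+v+j=z-1 .
\]
From $c(Q)=c(N)/(1+E)$ we get
\[
(-E)^{j-1}c_1(Q)=c_j(Q)-\sum_{i=2}^jc_i\,(-E)^{j-i}.
\]
By Lemma \ref{L:bezout}, $c_j(Q)\cap[E]$ pushes forward to an effective class on $X$ of degree $O(d)\deg Z$. By Remark \ref{R:bezout} it contributes $O(d^{u+v+1})\deg Z$.

For the other terms, note that $\alpha^l\cap[E]$ is effective of degree at most $(3C_0d)^{l+1}\deg Z$. Hence $E^{j-i}\cap[E]$ pushes forward to a difference of effective classes of degree $O(d^{j-i+1})\deg Z$, and the $i$-th term contributes $O(d^{u+v+j-i+2})\deg Z$. All these exponents are at most $z-1$, which proves \eqref{E:vol}.
\end{proof}

\begin{pro}\label{P:van}
There is a constant $C$ such that, for every admissible $\lambda=(p,p')$, the sheaf $\II$ is $(q,q')$-regular whenever
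\[
q\ge p+Cd^{1-1/r},\qquad q'\ge p'+Cd^{1-1/r}.
\]
\end{pro}

\begin{proof}
Let $a$ be as in Lemma \ref{L:small}. Let $\mu:W\to P$ be a morphism from a smooth variety with $\dim\mu(W)\le z$, and let $M$ be $(\lambda+zaH)$-positive. We claim that
\begin{equation}\label{E:claim}
H^i(W,L\mu^*\II\otimes M)=0\quad\text{for all } i>0 .
\end{equation}
The proposition follows on taking $W=P$. Indeed, $-K_P$ is ample, and the definition of regularity lowers each twist by at most $r$.

We use induction on $z$. If $\mu(W)$ is a point, then $L\mu^*\II$ is a sum of objects $\OO_W[q]$ with $q\ge0$, and \eqref{E:claim} is Kawamata--Viehweg vanishing. Otherwise apply Lemma \ref{L:small} to $Z=\mu(W)$. By Remark \ref{R:pos} we may assume that $W$ maps to $\hat Z$ and that $B+G$ has simple normal crossing support. For rational $c\in[0,1]$ put
\[
M_c=M-\lfloor B+cG\rfloor\equiv K_W+\lambda+(z-c)aH+\{B+cG\}+A .
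\]
Then $M_0=M$, and every $M_c$ is $\lambda$-positive. We show that, for $i>0$, the map
\begin{equation}\label{E:map}
H^i(L\mu^*\II\otimes M_1)\longrightarrow H^i(L\mu^*\II\otimes M_0)
\end{equation}
is both surjective and zero.

At a value of $c$ where $M_c$ jumps, it drops by a reduced divisor $S_1+\dots+S_l$ supported on $G$. So $M_0/M_1$ is filtered by line bundles of the form $(M_c+S_1+\dots+S_j)|_{S_j}$. By adjunction these are $(\lambda+(z-1)aH)$-positive: boundary coefficients equal to $1$ can be lowered slightly at the expense of $A$. Since $G$ comes from $\hat Z$, we have $\dim\mu(S_j)<z$. The induction hypothesis shows that \eqref{E:map} is surjective.

Now put $h=1/4e$. As $G\ge8eT$, we have $M_{c+h}\subset M_c(-2T)$. So for each sheaf $\Phi$ of Lemma \ref{L:small}, the map $\Phi\otimes M_{c+2h}\to\Phi\otimes M_c$ factors through $\Psi\otimes M_{c+h}$ with $\Psi$ basic. By Remark \ref{R:pos} it is zero on cohomology of positive degree, and the same is then true for $\Phi[q]$. If one inclusion of line bundles induces zero on $H^i$ for the last term of a triangle, and the next does so for the first term, their composite does so for the middle term. There are at most $2e$ objects $\Phi[q]$, and there are $2e$ steps of length $2h$ in $[0,1]$. Hence \eqref{E:map} is zero.
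\end{proof}

\section{Curves of unbounded degree}\label{S:chain}

We now consider a sequence of varieties $X=X_\nu\subset P$ with $d\to\infty$, and a sequence of curves $\Gamma=\Gamma_\nu\subset P$. Every object depends on $\nu$, which we suppress. Fix a nonprincipal ultrafilter. Statements are meant for a set of $\nu$ in the ultrafilter, and $O(\cdot)$, $o(\cdot)$ are taken along it. Thus a positive quantity is either $O(1)$ or tends to infinity. A closed set is \emph{bounded} if the sum of the degrees of its components is $O(1)$.

Choose a bounded variety $Y\supset\Gamma$ of least dimension $y$. By Noetherian induction on the Chow variety, there are resolutions $\tilde Y\to Y$ that belong to finitely many algebraic families. We may therefore choose a very ample divisor $A$ that embeds $\tilde Y$ with bounded degree in a fixed $\proj{s}$. We may also arrange that $A-H$ is nef and that, for some constant $c$, the class $cH-A$ is effective, $cA-K_{\tilde Y}$ is ample, and $T_{\tilde Y}(cA)$ is globally generated. On $\tilde Y$, degrees are measured by $A$.

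\begin{Def}
A subvariety of $\tilde Y$ is \emph{generic} if it lies in no bounded proper closed subset of $\tilde Y$.
\end{Def}

Generic subvarieties map birationally to their images in $P$. We write $Z\subset X$ if the image of $Z$ lies in $X$. By the choice of $Y$, the curve $\Gamma$ lifts to a generic curve of $\tilde Y$, again denoted $\Gamma$, and $H\cdot\Gamma\le A\cdot\Gamma\le cH\cdot\Gamma$.

Define an effective divisor $D$ on $\tilde Y$ as follows. If $Y\subset X$, take $D\in|\det N|$. If $Y\not\subset X$, write
\[
\II\cdot\OO_{\tilde Y}=\OO(-D)\cdot\mathfrak b,
\]
where $\mathfrak b$ vanishes in codimension at least two. In both cases $\deg D$ is the index of the image of a general linear curve section of $\tilde Y$. In particular $\deg D=O(d)$. Our goal is to compare $\iota(\Gamma)$ with $D\cdot\Gamma$.

For an effective $\Q$-divisor $G$ and any curve $C$ on $\tilde Y$ we have
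\begin{equation}\label{E:mult}
G\cdot C\ge-c\,\mult_C(G)\deg C .
\end{equation}
Indeed, if $G$ is integral and has multiplicity $l$ along $C$, its leading term is a nonzero section of $\operatorname{Sym}^l\Omega_{\tilde Y}\otimes\OO(G)$ on $C$. Both $D$ and some $O(d)A-D$ are effective of degree $O(d)$, so \eqref{E:mult} shows that
\begin{equation}\label{E:Dnef}
O(d)A\pm D\quad\text{are nef.}
\end{equation}

The next lemma is a variant of results in \cite{CP,W1}. We include a proof because we need the independence of the differentials.

\begin{lem}\label{L:chain}
Let $Z\subsetneq\tilde Y$ be generic of dimension $z\ge1$. There are integers $b\to\infty$ and a variety $Z'$ of dimension $z+1$, with $Z\subset Z'\subset\tilde Y$, such that:
\begin{itemize}
\item[1.] $b\deg Z'=O(\deg Z)$.
\item[2.] There are forms $f_1,\dots,f_{s-z-1}\in I_{Z'}$ of degree at most $b$, and $g\in I_Z$ of degree $b$, whose differentials are independent at a general point of $Z$.
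\end{itemize}
\end{lem}

\begin{proof}
We begin with two consequences of Nadel vanishing. Let $V\subset\proj{s}$ be a component, of dimension $v$, of the zero set of an ideal $\mathfrak a$ generated in degree $t$.

First, $I_V$ is generated at the generic point of $V$ by forms of degree $st$. For if $c'\le s$ is the log canonical threshold of $\mathfrak a$ at that point, then $\JJ(\mathfrak a^{c'})$ equals $I_V$ there, and $\JJ(\mathfrak a^{c'})(st)$ is globally generated.

Second, the Hilbert function of $V$ satisfies
\begin{equation}\label{E:hilb}
h_V(u)\ge\deg V\binom{u-s^2t+v}{v}\qquad(u\ge s^2t).
\end{equation}
Indeed, the $\deg V$ points of a general linear section are reduced isolated zeros of forms of degree $st$. By Nadel vanishing they impose independent conditions in degree $s^2t$. This gives $\deg V$ forms of that degree which are linearly independent over a general Noether normalization of $V$.

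Let $b$ be the least degree in which $I_Z$ is generated at the generic point of $Z$. Since $\deg Z\le b^s$ and $Z$ is unbounded, $b\to\infty$. For $t=o(b)$, consider the largest dimension of a component through $Z$ of the zero set of $(I_Z)_t$. Choose $t=o(b)$ so that this dimension $v$ is least, and so that $I_{\tilde Y}$ is generated in degree at most $t$. By the first fact, $v>z$.

For some such component $V$ of dimension $v$, the Jacobian matrix of $(I_V)_{st}$ has rank $s-v$ at a general point of $Z$. Otherwise, for every $V$, one of its minors would be a form of degree $o(b)$ in $I_Z\setminus I_V$, against the choice of $v$. Fix this $V$, and note that $V\subset\tilde Y$.

Again by the choice of $v$, the least degree $u$ of a form in $I_Z\setminus I_V$ is not $o(b)$. Also $u\le b$. We have $h_V(u-1)=h_Z(u-1)$, and $h_Z(u-1)\le\deg Z\binom{u-1+z}{z}$ by \cite{Ch}. So \eqref{E:hilb} gives
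\[
b^{v-z}\deg V=O(\deg Z).
\]
Take $s-v$ forms in $(I_V)_{st}$ and $v-z$ forms in $(I_Z)_b$ whose differentials are independent at a general point of $Z$. Let $g$ be the last of them, and let $Z'$ be the component through $Z$ of the zero set of the others. Then $Z'\subset V$ and $\deg Z'\le b^{v-z-1}\deg V$.
\end{proof}

For the next three lemmas fix $Z\subset Z'$ as in Lemma \ref{L:chain}. Put $\delta=\deg Z$ and $\sigma=\deg Z'$, so that
\[
\sigma=o(\delta),\qquad b\delta=O(\delta^2/\sigma).
\]
Cutting by $z-1$ general hyperplanes gives a curve $C$ of degree $\delta$ on a surface $S$ of degree $\sigma$, and $S$ is smooth at a general point of $C$. Let $\bar S$ be the normalization of $S$, let $R$ be the minimal resolution of $\bar S$, and let $C_R\subset R$ be the strict transform of $C$.

\begin{lem}\label{L:surface}
Both $|C_R^2|$ and $p_a(C_R)$ are $O(\delta^2/\sigma)$.
\end{lem}

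\begin{proof}
The $f_i$ and the hyperplanes are $s-2$ forms vanishing on $S$. Their Poincar\'e residue is a rational section $\theta$ of $\omega_R(-b'A)$, where $b'\le sb$. It has neither a zero nor a pole along $C_R$. In general affine coordinates $\theta=dx_1\wedge dx_2/J$, where $J$ is the Jacobian determinant in the other variables. By the Jacobian theorem of Lipman and Sathaye \cite[Theorem 2]{LS}, $J$ lies in the different of $\bar S$ over $\mathbb{C}[x_1,x_2]$ at every point of codimension one. So $-\dv\theta$ has effective image on $\bar S$. As $K_R$ is nef over $\bar S$, the negativity lemma shows that $-\dv\theta$ is effective. Hence $K_R\cdot C_R\le sb\delta$.

The Hodge index theorem gives $C_R^2\le\delta^2/\sigma$. The lemma now follows from $-2\le2p_a(C_R)-2=C_R^2+K_R\cdot C_R$.
\end{proof}

Let $\hat Z'$ be a resolution of $Z'$ on which the strict transform $\hat Z$ of $Z$ is smooth. If $Z'\not\subset X$, we also ask that $\mathfrak b$ become invertible, say $\OO(-T)$, so that $E=D+T$. Our general hyperplanes cut out a smooth curve and surface $\hat C\subset\hat S$, and $\hat S\to R$ is a sequence of blow-ups of points.

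\begin{lem}\label{L:hodge}
Suppose that $Z'\not\subset X$ and $T\cdot A^z=o(d)\sigma$. Then $T\cdot\hat C=o(d)\delta$.
\end{lem}

\begin{proof}
We work on $\hat S$. Write $T=T_0+F$ with $F=\sum t_iF_i$. Here $T_0$ is the pullback of the divisorial part of $\mathfrak b\cdot\OO_R$, the $F_i$ are the total transforms of the exceptional curves of $\hat S\to R$, and the $t_i$ are nonnegative integers.

The class $c_1(Q)=c_1(N)-E$ is nef on $E$, and $0\le F\le T\le E$. By Lemma \ref{L:bezout},
\[
0\le c_1(Q)\cdot F\le c_1(Q)\cdot T\le c_1(Q)\cdot E=O(d\sigma).
\]
Since $F$ is contracted in $P$, we obtain
\[
\sum t_i^2=-E\cdot F=c_1(Q)\cdot F=O(d\sigma).
\]
Since $c_1(N)$ is nef, we also obtain $E\cdot T\ge-O(d\sigma)$. By \eqref{E:Dnef} and the hypothesis, $D\cdot T=o(d^2)\sigma$. Therefore
\[
T_0^2\ge T^2=E\cdot T-D\cdot T\ge-o(d^2)\sigma .
\]

Project $T_0$ and $C_R$ to the orthogonal complement of $A$ in $N^1(R)_{\mathbb R}$, which is negative definite. The squares of the projections are $o(d^2)\sigma$ and, by Lemma \ref{L:surface}, $O(\delta^2/\sigma)$. The Cauchy--Schwarz inequality gives
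\[
T_0\cdot C_R=(T_0\cdot A)\,\delta/\sigma+o(d)\delta=o(d)\delta .
\]
Let $m_i$ be the multiplicities of the strict transforms of $C_R$ at the centers. Then $\sum m_i(m_i-1)\le2p_a(C_R)$, so
\[
F\cdot\hat C=\sum t_im_i\le\sum t_i+\Big(\sum t_i^2\Big)^{1/2}\Big(\sum m_i(m_i-1)\Big)^{1/2}
=O(d\sigma)+O(d^{1/2}\delta).
\]
This is $o(d)\delta$, because $\sigma=o(\delta)$.
\end{proof}

Lemma \ref{L:hodge} will suffice for curves not contained in $X$. For curves in $X$ we need the following lemma as well.

\begin{lem}\label{L:restrict}
Let $G$ be an effective $\Q$-divisor on $\hat Z'$ such that $-G$ is nef over $Z'$ and $G\cdot A^z=o(d)\sigma$. Then $G|_{\hat Z}\sim_\Q G_+-G_-$, where $G_\pm$ are effective and $G_-\cdot A^{z-1}=o(d)\delta$.
\end{lem}

\begin{proof}
The coefficient $l$ of $\hat Z$ in $G$ is $o(d)\sigma/\delta$. The divisor $G'=G-l\dv g$ does not have $\hat Z$ as a component, and $G\sim_\Q G'+lbA$. So it is enough to bound the degree of the negative part of $G'|_{\hat Z}$. We may do this on $\hat C$.

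Let $\rho:\hat S\to\bar S$, and let $\rho^*$ be Mumford's pullback of Weil divisors. On $\bar S$ write $\dv g=C+C_1$, with $C_1$ effective and not containing $C$. By the negativity lemma $G\ge l\rho^*C$ on $\hat S$, so $G'\ge-l\rho^*C_1$. The degree in question is therefore at most
\[
l\,\rho^*C_1\cdot\hat C=l\,\big(b\delta-(\rho^*C)^2\big)\le l\,(b\delta-C_R^2)=l\cdot O(\delta^2/\sigma)=o(d)\delta .\qedhere
\]
\end{proof}

\begin{pro}\label{P:index}
$\iota(\Gamma)=D\cdot\Gamma+o(d)\deg\Gamma$.
\end{pro}

\begin{proof}
If $Y\subset X$ there is nothing to prove, so let $Y\not\subset X$. Put $M=c_1(N)-D$, a class on the inverse image of $X$. We prove two statements about generic subvarieties $Z$ of dimension $z\ge1$.
\begin{itemize}
\item[(a)] If $Z\not\subset X$, the divisor $T$ defined by $\mathfrak b$ on a resolution of $Z$ has degree $T\cdot A^{z-1}=o(d)\deg Z$.
\item[(b)] If $Z\subset X$, then on a resolution of $Z$ we have $M\sim_\Q M_+-M_-$, where $M_\pm$ are effective of degree $o(d)\deg Z$.
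\end{itemize}
For $Z=\Gamma$ these give the proposition. For $Z=\tilde Y$, statement (a) holds because $\mathfrak b$ vanishes in codimension at least two. We use descending induction on $z$. Take $Z'$ as in Lemma \ref{L:chain}. It is generic, since it contains $Z$.

If $Z\not\subset X$, then (a) is Lemma \ref{L:hodge}.

Suppose that $Z\subset X$ and $Z'\not\subset X$. Then $\hat Z$ is a component of $E$, and $M=T+c_1(Q)$ on $\hat Z$. The class $c_1(Q)$ is effective there. By Lemma \ref{L:bezout} on $\hat S$, its degree is $O(d\sigma)=o(d)\delta$. The class $T|_{\hat Z}$ has degree $o(d)\delta$ by Lemma \ref{L:hodge}. So Lemma \ref{L:restrict} with $G=T$ gives (b).

Suppose finally that $Z'\subset X$, and put $w=z+1$. By \eqref{E:Dnef} and Remark \ref{R:bezout}, there is $\alpha=C_1dA$, with $C_1$ constant, such that $\alpha\pm M$ are ample on $Z'$. Let $\beta$ be either of these classes. Since $2\alpha-\beta$ is nef, statement (b) for $Z'$ gives $M\cdot\alpha^i\beta^{w-1-i}=o(d^w)\sigma$. So $\beta^w$ and $\beta^{w-1}\alpha$ are $(1+o(1))\alpha^w$.

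Diskant's inequality \cite[Theorem F]{BFJ} says that the largest $t$ for which $\beta-t\alpha$ is pseudoeffective satisfies
\[
\Big((\beta^{w-1}\alpha)^{\frac1{w-1}}-t(\alpha^w)^{\frac1{w-1}}\Big)^w
\le(\beta^{w-1}\alpha)^{\frac w{w-1}}-\beta^w(\alpha^w)^{\frac1{w-1}} .
\]
Hence $t\ge1-o(1)$. So for some positive $\tau=o(d)$, both $\tau A+M$ and $\tau A-M$ are $\Q$-linearly equivalent to effective $\Q$-Cartier divisors on $Z'$. These have degree $o(d)\sigma$. Lemma \ref{L:restrict}, applied to both, shows that $M$ has degree $o(d)\delta$ on $Z$. The decomposition it gives for $\tau A+M$ then proves (b).
\end{proof}

\begin{pro}\label{P:generic}
Let $\lambda=(p,p')$ with $0\le p,p'=O(d)$. If $\lambda-D$ is pseudoeffective on $\tilde Y$, then
\[
\iota(\Gamma)\le\lambda\cdot\Gamma+o(d)\,H\cdot\Gamma .
\]
This holds in particular if $\lambda$ dominates $X$ on $Y$.
\end{pro}

\begin{proof}
Choose an effective $\Q$-divisor $G\equiv\lambda-D+A$. Suppose that $\mult_\Gamma G\ge\eta d$ for a fixed $\eta>0$. Then the multiplier ideal of $(y/\eta d)G$ vanishes on $\Gamma$. By \eqref{E:Dnef} and Nadel vanishing, its twist by a bounded multiple of $A$ is globally generated. So $\Gamma$ lies in a bounded divisor, which is impossible.

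Hence $\mult_\Gamma G=o(d)$, and \eqref{E:mult} gives $D\cdot\Gamma\le\lambda\cdot\Gamma+o(d)\deg\Gamma$. Now apply Proposition \ref{P:index}. For the last assertion, push $\lambda-E_W$ forward to $\tilde Y$.
\end{proof}

\section{Regularity and multisecants}\label{S:main}

Degrees are again measured by $H$, and $X\subset P$ is smooth of degree $d$ and codimension $e\ge2$.

\begin{thm}\label{T:bounded}
\leavevmode
\begin{itemize}
\item[1.] If $\II$ is $(p,p')$-regular, then $(p,p')$ dominates $X$ on every $Y\not\subset X$, and $(ep,ep')$ dominates $X$ on every $Y\subset X$.
\item[2.] For every $\varepsilon>0$ there is $\gamma=\gamma(P,\varepsilon)$ with the following property. Let $d\ge\gamma$ and $0\le p,p'\le d/\varepsilon$. If $(p,p')$ dominates $X$ on every subvariety of degree at most $\gamma$, then $\II$ is $(q,q')$-regular for all $q\ge p+\varepsilon d$ and $q'\ge p'+\varepsilon d$.
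\end{itemize}
\end{thm}

\begin{proof}
(1.) By \cite{HW}, the sections of $\II(p,p')$ generate those of all higher twists, so $\II(p,p')$ is globally generated. Then so is $\OO_W(-E_W)(p,p')$ for $Y\not\subset X$, and so is the determinant of $N^*(p,p')$.

(2.) Otherwise there is a sequence of counterexamples with $\gamma\to\infty$. Put $\lambda=(p,p')$, and assume as we may that $\varepsilon$ is rational. By Proposition \ref{P:van}, the class $\lambda+\frac12\varepsilon dH$ is eventually not admissible. So there are curves $\Gamma$ with
\[
\iota(\Gamma)>\lambda\cdot\Gamma+\tfrac12\varepsilon d\,H\cdot\Gamma .
\]
The variety $Y$ of Section \ref{S:chain} is bounded, so $\lambda$ dominates $X$ on it. This contradicts Proposition \ref{P:generic}.
\end{proof}

\begin{rem}
The factor $e$ concerns only subvarieties of $X$. It plays no role if $X$ contains no curve of degree at most $\gamma$. It also plays no role if $-K_X$ is nef, since then $-K_P$ dominates $X$ on all $Y\subset X$. In these cases Theorem \ref{T:bounded} determines the set of regular pairs in $[0,d/\varepsilon]^2$ up to a translation of size $\varepsilon d+O(1)$.
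\end{rem}

To decide whether the regularity has order $d$, curves are enough.

\begin{thm}\label{T:curve}
For every $\varepsilon>0$ there are $\gamma$ and $\eta>0$, depending only on $P$ and $\varepsilon$, with the following property. If $d\ge\gamma$ and $\II$ fails to be $(p,p)$-regular for some $p\ge\varepsilon d$, then there is a curve $\Gamma\subset P$ with
\[
\deg\Gamma\le\gamma\quad\text{and}\quad\iota(\Gamma)\ge\eta d .
\]
Conversely, if such a curve exists, then $\II$ is not $(p,p)$-regular for any $p<\eta d/e\gamma$.
\end{thm}

\begin{proof}
The converse follows from Theorem \ref{T:bounded}(1). If the first assertion fails, there is a sequence with $d\to\infty$ in which every bounded curve has index $o(d)$, while $\II$ is not $(p,p)$-regular for some $p\ge\varepsilon d$. Proposition \ref{P:van} gives curves $\Gamma$ with $\iota(\Gamma)>\frac12\varepsilon d\,H\cdot\Gamma$.

Take $\tilde Y$, $A$ and $D$ as in Section \ref{S:chain}. The degree of $D$ is the index of a bounded curve, hence is $o(d)$. So $o(d)A-D$ is effective, and therefore so is $o(d)H-D$. Proposition \ref{P:generic} gives $\iota(\Gamma)=o(d)\,H\cdot\Gamma$, a contradiction.
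\end{proof}

\begin{rem}
Curves are not enough in Theorem \ref{T:bounded}. Let $X\subset\proj{3}$ be an elliptic curve of large degree $d$ on a smooth quartic surface whose Picard group is generated by $H$ and $X$; see \cite{Kn}. By adjunction, the curves of bounded degree on the quartic have classes that are multiples of $H$. So $\iota(\Gamma)\le\frac d4\deg\Gamma$ for every curve $\Gamma\subset\proj3$ of bounded degree. But $(pH-X)^2=4p^2-2pd$, so $\reg X\ge d/2$.
\end{rem}

From now on $P=\proj{r}$. We pass from subvarieties of bounded degree to lines by differentiating a Chow form with respect to a parameter. This use of differentiation comes from \cite{ELN}.

\begin{lem}\label{L:chow}
Given $\eta>0$ and $\gamma$, there is $\varepsilon'>0$ such that the following holds for all large $d$. If $\iota(L)\le(1-\eta)d$ for every line $L\subset\proj r$, then $(1-\varepsilon')dH$ dominates $X$ on every $Y$ of degree at most $\gamma$.
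\end{lem}

\begin{proof}
For $x\in\proj{r}$, projection from $x$ pushes the blow-up of $X$ at $x$ forward to an effective $k$-cycle $X_x$ on $\proj{r-1}$. Its degree is $d$ if $x\notin X$, and $d-1$ if $x\in X$. Let
\[
\Phi(x;w_1,\dots,w_{e-1})
\]
be its Chow form, evaluated on the images of the points $w_i\in\proj{r}$.

If $Y\not\subset X$, we let $x$ vary in $U=\proj{r}\setminus X$. Then $\Phi$ is the Chow form of $X$ evaluated on $x,w_1,\dots,w_{e-1}$. As a function of $x$ it is a section of $\II(d)$.

If $Y\subset X$, we let $x$ vary in $U=X$. The cycles $X_x$ come from the fibers of $\operatorname{Bl}_\Delta(X\times X)\to X$, so as a function of $x$ the form $\Phi$ is a section of a line bundle on $X$. For general $w_i$, its divisor is the double point divisor of the projection from their span. By the double point formula \cite[\S9.3]{F}, its class is
\[
(d-k-2)H-K_X=(d+e-1)H-c_1(N).
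\]

Let $L$ be a line through $x$, and let $d_L$ be the degree of the $k$-cycle obtained by projecting $X$ from $L$. If $L\not\subset X$, then $X\cap L$ is a finite local complete intersection in $X$, so $d_L=d-\iota(L)$. If $L\subset X$, then
\[
d_L=d-k+\deg N_{L/X}=d-\iota(L)+e-1 .
\]
The multiplicity of $X_x$ at the point $[L]$ is $\deg X_x-d_L$. In every case it is at most $\iota(L)$, hence at most $l=\lfloor(1-\eta)d\rfloor$.

Fix a general point $x_0\in Y$. Consider the sections
\begin{equation}\label{E:sections}
x\longmapsto(\partial_{w_1}^{J}\Phi)(x;x_0,w_2,\dots,w_{e-1}),\qquad |J|\le l,
\end{equation}
with $w_2,\dots,w_{e-1}$ arbitrary. Let $x\in U\setminus\{x_0\}$, and let $L$ be the line joining $x$ to $x_0$. For general $w_2,\dots,w_{e-1}$, the order of vanishing of $\Phi$ in $w_1$ at $x_0$ is the multiplicity of $X_x$ at $[L]$. So the sections \eqref{E:sections} have no common zero on $U\setminus\{x_0\}$.

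On the other hand, as a function of $w_1$ the form $\Phi$ defines a cone of degree at least $d-1$ with vertex $x$. In affine coordinates it is therefore a combination of monomials of degree at least $d-1$ in $w_1-x$. So each section \eqref{E:sections} vanishes at $x_0$ to order at least $d-1-l\ge\eta d-1$.

Pull these sections back to a resolution $W$ of $Y$ as in Definition \ref{D:dom}, and resolve their base ideal away from $x_0$. The moving part $\alpha$ has $x_0$ as its only base point. So $\alpha$ is nef and $\alpha^y\ge(\eta d-1)^y$, where $y=\dim Y$. Moreover $(d+e-1)H-E_W-\alpha$ is effective, and hence $\alpha^{y-1}\cdot H\le(2d)^{y-1}\gamma$.

By Siu's criterion, $\alpha-2\varepsilon'dH$ is big when $\alpha^y>2y\varepsilon'd\,\alpha^{y-1}\cdot H$. This holds for large $d$ if $\varepsilon'$ is small in terms of $\eta$, $\gamma$ and $r$. The lemma follows once $\varepsilon'd\ge e-1$.
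\end{proof}

\begin{thm}\label{T:line}
For every $r$ and every $\eta>0$ there are $\varepsilon>0$ and $d_0$ with the following property. Let $X\subset\proj{r}$ be a smooth variety of codimension at least two and degree $d\ge d_0$, with
\[
\reg X\ge(1-\varepsilon)d .
\]
Then there is a line $L$ such that one of the following holds:
\begin{itemize}
\item[1.] $X\cap L$ is a finite scheme of length at least $(1-\eta)d$;
\item[2.] $L\subset X$ and $K_X\cdot L+r+1\ge(1-\eta)d$.
\end{itemize}
\end{thm}

\begin{proof}
Otherwise there is a sequence with $d\to\infty$ and $\reg X\ge(1-o(1))d$ in which every line has index less than $(1-\eta)d$. By Proposition \ref{P:van} there are curves $\Gamma$ with
\[
\iota(\Gamma)\ge(1-o(1))\,d\deg\Gamma .
\]
Let $Y\supset\Gamma$ be the bounded variety of Section \ref{S:chain}. By Lemma \ref{L:chow}, there is a fixed $\varepsilon'>0$ such that $(1-\varepsilon')dH$ dominates $X$ on $Y$. Proposition \ref{P:generic} then gives
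\[
\iota(\Gamma)\le(1-\varepsilon'+o(1))\,d\deg\Gamma,
\]
a contradiction.
\end{proof}

\begin{rem}
The hypothesis of Theorem \ref{T:line} is met in every dimension. For $k\ge2$, a smooth divisor of bidegree $(l,2)$ in $\proj1\times\proj{k}\subset\proj{2k+1}$ has degree $d=l+2k$. The general lines $\proj1\times\{\mathrm{pt}\}$ are $l$-secant to it, so its regularity is at least $d-2k$. For $k=1$ the same holds on a smooth quadric surface.
\end{rem}

\end{document}
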